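\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\lcm}{lcm}
\def\s{\sigma}
\def\a{\alpha}
\def\b{\beta}
\def\vt{\vartheta}
\def\ul{\underline}

\title{Continuous cluster categories and rotation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
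Igusa and Todorov found the values of $c$ for which their triangulated category $\cC_c$ has a cluster structure. We solve this problem for the category $\cC_\phi$ of every admissible homeomorphism $\phi$ of the circle, and for weak $m$-cluster structures with every $m\ge1$. Apart from one degenerate case, the answer depends only on $m$ and the rotation number of $\phi$. For $m=1$ we classify all cluster structures, over an arbitrary cyclically ordered set. In the continuous cluster category $\cC_\pi$ some of them have clusters which are not laminations.
\end{abstract}

\maketitle

\section*{Introduction}

To a cyclically ordered set $Z$ with an admissible automorphism $\phi$, Igusa and Todorov \cite{ITf,ITp} attach a triangulated category $\cC_\phi(Z)$. Its indecomposable objects are the chords of $Z$ which are longer than one step of $\phi$ in both directions. When $Z$ is the circle we write $\cC_\phi$, and rotation by $\pi-c$ gives the continuous orbit category $\cC_c$. The main theorem of \cite{IT} (Theorem 5.2.3 and Corollary 5.4.4 there) says that $\cC_c$ has a cluster structure exactly when $c=\pi$ or $c=(n+1)\pi/(n+3)$. We extend this theorem to all homeomorphisms and to higher cluster structures, and we determine what the clusters can be.

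In a cluster structure \cite{BIRS}, an almost complete cluster has two complements joined by exchange triangles. In the $m$-cluster category of a hereditary algebra it has $m+1$ complements, joined in a cycle by exchange triangles \cite{IY,W,ZhZh}. We take this property as the definition of a \emph{weak $m$-cluster structure} (Definition \ref{def:m}). For $m=1$ it is the weak cluster structure without coefficients of \cite{BIRS}. No rigidity, compatibility, maximality or finiteness of clusters is assumed.

\subsection{Statement of results}

Let $\vt\in[0,\frac12)$ be the rotation number of an admissible homeomorphism $\phi$ of the circle, and put
\[
\rho=\frac1{1-2\vt}.
\]
For $\cC_c$ we have $\rho=\pi/c$. In the following statement $n$ denotes a positive integer.

\begin{mainthm}\label{A}
The category $\cC_\phi$ has a weak $m$-cluster structure if and only if one of the following holds.
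\begin{enumerate}
\item $m$ is odd, and $\rho\le m$ or $\rho=m+\frac2{n+1}$.
\item $m\equiv2\pmod4$, and $\rho\le\frac m2$ or $\rho=\frac m2+\frac1{n+1}$.
\item $m\equiv0\pmod4$, and $\rho\le\frac m2$ or $\rho=\frac{m+1}2$.
\item $m$ is even, $\rho=m+1$, and $\phi$ has more than one periodic orbit.
\end{enumerate}
At the isolated values of $\rho$ in {\rm(1)--(3)}, every cluster has exactly $n$ objects, with $n=1$ in {\rm(3)}, and all their ends lie in one periodic orbit.
\end{mainthm}

The theorem of \cite{IT} is the case where $m=1$ and $\phi$ is a rotation. For $m\ge3$ a whole interval of parameters appears. In particular every $\cC_c$, even with $c/\pi$ irrational, has weak $m$-cluster structures for all large $m$.

The obstructions come from a description of clusters which is valid for every $Z$. We regard a cluster as a ribbon graph, in which chords may cross and a face may wind several times around $Z$.

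\begin{mainthm}\label{B}
Let $\cK$ be a component of a cluster in a weak $m$-cluster structure on $\cC_\phi(Z)$. Then one of the following holds.
\begin{enumerate}
\item[(a)] The dual graph of $\cK$ is a tree, and its faces are $(m+2)$-gons which all have the same winding number.
\item[(b)] $\cK$ consists of one object, and $\phi^{m+1}$ fixes both of its ends.
\end{enumerate}
\end{mainthm}

For $m=1$ we obtain a complete list. The terms in the next statement are defined in Section \ref{ss:class}.

\begin{mainthm}\label{C}
A nonempty set of indecomposable objects of $\cC_\phi(Z)$ is a cluster in some weak cluster structure if and only if it is a union of triangulated $\phi$-polygons with pairwise unlinked vertex sets. The weak cluster structures are the nonempty collections of such sets which are closed under flips, except that the collection must be a single flip class if $\phi$ has a periodic point and rotation number $\frac14$. Every weak cluster structure is a cluster structure.
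\end{mainthm}

This gives an existence criterion for every pair $(Z,\phi)$ (Corollary \ref{cor:Z}). It also shows that the discrete laminations used in \cite{IT} are not the only clusters in $\cC_\pi$: a cluster can contain crossing geodesics (Corollary \ref{cor:pi}). For $m\ge2$ and $\rho$ in the intervals of Theorem \ref{A}, we determine the shape of the components but do not list all the ways of placing them on the circle.

\subsection{Earlier work}

Igusa and Todorov state in \cite{ITf} that $\cC_\phi$ has a cluster structure when $\phi$ has a fixed point, and they report partial results on $m$-cluster structures. In \cite{ITp} they construct cluster categories from discrete cyclic orders, and $m$-cluster categories of type $A_\infty$. In \cite{ITt} they study triangulation clusters and spaced-out clusters, and they classify the cluster structures when $\phi$ is a rotation of an invariant subset of the circle. Cluster tilting subcategories in the discrete case are classified in \cite{GHJ}. The existence problem for higher cluster tilting objects in triangulated categories with finitely many indecomposables is solved in \cite{BHH}. That is a different problem from ours, since our clusters need not be rigid or maximal.

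Our starting point, Lemma \ref{lem:ex}, is a general form of the argument with rectangles in \cite[\S5.4]{IT}. The description of $m$-clusters by $(m+2)$-angulations is due to Baur and Marsh \cite{BM}; see \cite{HJ} for type $A_\infty$. The move on ribbon graphs which we use is that of Kauer \cite{K}, which Marsh and Schroll \cite{MS} related to mutation of angulations.

\subsection{Contents of the paper}

In Section 1 we translate exchange triangles into a move on ribbon graphs. In Section 2 we prove Theorem \ref{B}, using the fact that this move must have order $m+1$ at every object of every cluster. Section 3 contains the constructions and obstructions for Theorem \ref{A}. In Section 4 we prove Theorem \ref{C} and apply it to $\cC_\pi$.

\section{Exchange triangles}

\subsection{The category $\cC_\phi(Z)$}

We present $Z$ as $\tilde Z/\s$. Here $\tilde Z$ is a totally ordered set and $\s$ is an automorphism with $x<\s x$ whose orbits are unbounded above and below. An \emph{admissible automorphism} is an automorphism $\phi$ of $\tilde Z$ which commutes with $\s$ and satisfies $x\le\phi x$ and $\phi^2x<\s x$. For the circle we take $\tilde Z=\RR$ and $\s x=x+1$. Put $F(x,y)=(y,\s x)$.

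The category $\cC=\cC_\phi(Z)$ is a Krull--Schmidt triangulated category over a field $\kk$. We use the following description of it \cite{ITf,ITp}, \cite[\S2]{IT}.
\begin{enumerate}
\item[(C1)] The indecomposable objects are $E(x,y)$ with $\phi x<y<\s\phi^{-1}x$. Two pairs give isomorphic objects if and only if they lie in the same $F$-orbit. We put $E(x,y)=0$ if $y=\phi x$ or $y=\s\phi^{-1}x$. The shift is $\Sigma E(x,y)=E(\phi^{-1}y,\s\phi^{-1}x)$.
\item[(C2)] For $(a,b)\le(x,y)$ coordinatewise there is a basic morphism $E(a,b)\to E(x,y)$, and basic morphisms compose to basic morphisms. This morphism is nonzero exactly when
\[(x,y)\in[a,\phi^{-1}b)\times[b,\s\phi^{-1}a).\]
The basic morphisms span the Hom spaces. As the rectangle meets each $F$-orbit at most once, Hom spaces between indecomposables have dimension at most $1$.
\item[(C3)] If $a<a'\le\phi^{-1}b$ and $b<b'\le\s\phi^{-1}a$, there is a nonsplit triangle
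\[E(a,b)\to E(a',b)\oplus E(a,b')\to E(a',b')\to\Sigma E(a,b)\]
in which the components of the first two maps are basic up to sign.
\end{enumerate}
Indeed, $\cC$ is the stable category of a Frobenius category in which the sequence in (C3) is exact and $E(a,b)$ has injective envelope $E(\phi^{-1}b,b)\oplus E(a,\s\phi^{-1}a)$. We identify isomorphic objects.

The \emph{rotation number} is $\vt=\lim a_i/i$, where $\s^{a_i}x\le\phi^ix<\s^{a_i+1}x$. We recall its standard properties \cite[Ch.~11]{KH}. The first two use only the order.
\begin{enumerate}
\item[(R1)] If $\phi^ix\le\s^ax$ for some $x$ and some $i>0$, then $\vt\le a/i$. The same holds with both inequalities reversed.
\item[(R2)] If $\vt=p/q$ in lowest terms, every periodic orbit in $Z$ has $q$ points. Its preimage in $\tilde Z$ can be identified with $\ZZ$ so that $\s$ adds $q$ and $\phi$ adds $p$. The points of two different periodic orbits alternate.
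\item[(R3)] On the circle, $(\phi^ix-x)/i\to\vt$ uniformly, and periodic orbits exist if and only if $\vt$ is rational.
\end{enumerate}

\subsection{Weak $m$-cluster structures}

Let $\cM$ be a set of indecomposable objects. A triangle $T'\to B\to T\to\Sigma T'$ is an \emph{exchange triangle} for $\cM$ if its first map is a minimal left $\add\cM$-approximation and its second map is a minimal right $\add\cM$-approximation.

\begin{defn}\label{def:m}
A \emph{weak $m$-cluster structure} is a nonempty collection of nonempty sets of indecomposable objects, called \emph{clusters}, with the following property. Let $T$ be an object of a cluster $\cT$ and let $\cM=\cT\setminus\{T\}$. Then there are exactly $m+1$ objects $T_i\notin\cM$ such that $\cM\cup\{T_i\}$ is a cluster. They can be indexed by $\ZZ/(m+1)$, with $T_0=T$, so that there are exchange triangles $T_{i+1}\to B_i\to T_i\to\Sigma T_{i+1}$ for $\cM$.
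\end{defn}

When $m=1$, such a structure is a \emph{cluster structure} if the quivers of the clusters have no loops or $2$-cycles and change by Fomin--Zelevinsky mutation \cite{BIRS}.

\begin{lem}\label{lem:ex}
Let $T=E(x,y)$ and $T'$ be indecomposable objects not in $\cM$. There is an exchange triangle $T'\to B\to T\to\Sigma T'$ for $\cM$ if and only if $T'=E(x',y')$, where
\begin{enumerate}
\item[(a)] $\phi x\le x'<y$ and $\phi y\le y'<\s x$;
\item[(b)] each of $E(x,x')$ and $E(y,y')$ is zero or lies in $\cM$;
\item[(c)] if $E(u,v)\in\cM$ and $(u,v)\in[x',y]\times[y',\s x]$, then $(u,v)$ is $(y,y')$ or $(x',\s x)$.
\end{enumerate}
In this case $B=E(x,x')\oplus E(y,y')$.
\end{lem}

\begin{proof}
An exchange triangle cannot split, since $T$ is not a summand of $B$. Apply (C2) to $T=E(y,\s x)$ and $\Sigma T'$. It shows that $\cC(T,\Sigma T')\ne0$ exactly when $T'$ has coordinates satisfying (a). This space is then one-dimensional, so up to isomorphism the only nonsplit triangle is the one from (C3):
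\[
E(x',y')\to E(y,y')\oplus E(x',\s x)\to E(y,\s x)\to\Sigma E(x',y').
\]
Condition (b) says that its middle term $B$ lies in $\add\cM$.

By (C2), the indecomposables which receive a morphism from $T'$ not factoring through $B$ are those with coordinates in $[x',y)\times[y',\s x)$. The indecomposables with a morphism to $T$ not factoring through $B$ are those with coordinates in $(x',y]\times(y',\s x]$. The union of these two sets is the closed rectangle in (c) without the two named corners. So (c) says that both maps are approximations. They are minimal because the indecomposables $T$ and $T'$ are not summands of $B$.
\end{proof}

\subsection{Darts and faces}

The \emph{darts} of $\cM$ are the following pairs, taken modulo the diagonal action of $\s$: the pairs $(x,y)$ with $E(x,y)\in\cM$, and the \emph{boundary darts} $(x,\phi x)$ for all $x$. Thus an object has two darts, $\tau=(x,y)$ and $\bar\tau=(y,\s x)$. The \emph{successor} of a dart $(x,y)$ is the dart $(y,z)$ with $z$ largest subject to $z<\s x$, if there is one. A \emph{face} is a finite cycle of the successor map. This is the usual way of tracing the faces of a ribbon graph.

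A closed walk $P$ of $|P|=k$ darts lifts to a sequence $x_0\le x_1\le\cdots\le x_k=\s^wx_0$. We call $w=w(P)$ its \emph{winding number}. Along a face we have $x_{i+2}<\s x_i$, so
\begin{equation}\label{eq:w}
2w(P)<|P|.
\end{equation}
A face with $w=0$ is a single dart $(x,x)$. Hence no face has size $2$. A face made of boundary darts is a periodic orbit, so its size and winding number are coprime by (R2).

Now fix a weak $m$-cluster structure, a cluster $\cT$ and $T=E(x_0,y_0)\in\cT$. Let $\cM=\cT\setminus\{T\}$. In Lemma \ref{lem:ex}(a), the coordinates of either object determine those of the other. So there is a unique sequence $\tau_i=(x_i,y_i)$, $i\in\ZZ$, with $T_i=E(x_i,y_i)$, in which consecutive terms are related as $(x,y)$ and $(x',y')$ are. Put
\[
\a_i=(x_i,x_{i+1}),\qquad\b_i=(y_i,y_{i+1}).
\]

\begin{prop}\label{prop:face}
\begin{enumerate}
\item The pairs $\a_i$ and $\b_i$ are darts of $\cM$ with no common end in $Z$. The $\a_i$ run in order around a face $P$ of $\cM$, and the $\b_i$ around a face $Q$.
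\item Passing from $\cM$ to $\cM\cup\{T_i\}$ changes the successor map only by
\[\a_{i-1}\mapsto\tau_i\mapsto\b_i,\qquad\b_{i-1}\mapsto\bar\tau_i\mapsto\a_i.\]
\item $m+1$ is the least $i>0$ with $\{\a_i,\b_i\}=\{\a_0,\b_0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $x_i\le x_{i+1}<y_i\le y_{i+1}<\s x_i$, so $\a_i$ and $\b_i$ have no common end. Since $\phi x_{i+1}<\s x_i$, the object $E(x_i,x_{i+1})$ is zero only if $x_{i+1}=\phi x_i$. So $\a_i$ is a dart by Lemma \ref{lem:ex}(b), and similarly for $\b_i$.

Condition (c) at step $i$ excludes darts $(x_i,z)$ with $x_{i+1}<z\le y_i$. At step $i-1$ it excludes those with $y_i\le z<\s x_{i-1}$. So $\a_i$ is the successor of $\a_{i-1}$, and likewise for the $\b_i$. The pair $\tau_{m+1}$ lies in the $F$-orbit of $\tau_0$, and condition (a) is $F$-invariant. Hence both sequences of darts have period dividing $2m+2$. This proves (1).

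The new dart $\tau_i$ leaves $x_i$ through the gap between $x_{i+1}$ and $\s x_{i-1}$ just found, and $\bar\tau_i$ leaves $y_i$ through the corresponding gap. This gives (2). It also shows that the object $T_i$ and the set $\{\a_i,\b_i\}$ determine each other, which gives (3).
\end{proof}

We call the passage from $T$ to $T_i$ a \emph{rotation} of $T$. By the proposition, each dart of an object of $\cT$ lies in a face of $\cT$. The \emph{dual graph} of $\cT$ has these faces as vertices and the objects of $\cT$ as edges. Its connected components give the \emph{components} of $\cT$. There are two kinds of edges.

If $P=Q$, then $T$ \emph{separates} two faces $(\tau_0,a_1,\dots,a_{k-1})$ and $(\bar\tau_0,b_1,\dots,b_{k'-1})$, where $a_r=\b_{r-1}$ and $b_r=\a_{r-1}$. One step of rotation changes these faces to
\begin{equation}\label{eq:step}
(\tau_1,a_2,\dots,a_{k-1},b_1),\qquad(\bar\tau_1,b_2,\dots,b_{k'-1},a_1).
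\end{equation}
By Proposition \ref{prop:face}(3),
\begin{equation}\label{eq:order}
m+1=\begin{cases}k-1&\text{if }k=k',\\k+k'-2&\text{if }k\ne k'.\end{cases}
\end{equation}

If $P\ne Q$, then $T$ is a \emph{loop}. Both its darts lie in the face $f=(\tau_0,Q,\bar\tau_0,P)$, and $|f|=|P|+|Q|+2$, $w(f)=w(P)+w(Q)+1$. We call $P$ and $Q$ the \emph{halves} of $f$ at $T$. Proposition \ref{prop:face}(3) and the inequalities $x_i<y_i<\s x_i$ give
\begin{equation}\label{eq:loop}
m+1=\lcm(|P|,|Q|),\qquad\frac{w(P)}{|P|}=\frac{w(Q)}{|Q|}=\frac{w(f)-1}{|f|-2}.
\end{equation}

\section{The shape of a cluster}

In this section $Z$ and $\phi$ are arbitrary and a weak $m$-cluster structure is fixed. We use repeatedly that \eqref{eq:order} and \eqref{eq:loop} continue to hold after any sequence of rotations.

\subsection{Loops}

\begin{lem}\label{lem:three}
If $f',f,f''$ are distinct faces forming a path in the dual graph, then all three have size $m+2$.
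\end{lem}

\begin{proof}
Let the sizes be $k',k,k''$, and let $X$ separate $f',f$ and $Y$ separate $f,f''$. Rotate $X$ until the dart of $Y$ which was in $f$ lies in the face of size $k'$. Then \eqref{eq:order} holds for both pairs $(k,k'')$ and $(k',k'')$. For fixed $k''$, its right side is an injective function of $k\ge2$. So $k=k'$, and \eqref{eq:order} for $X$ gives $k=m+2$. By symmetry $k''=m+2$.
\end{proof}

\begin{lem}\label{lem:loop}
If $T$ is a loop, then its halves $P$ and $Q$ consist of boundary darts.
\end{lem}

\begin{proof}
Let $f$ be the face containing the darts of $T$.

\smallskip
\ul{Claim 1}. No object has both darts in the same half.

Suppose that $P=(\xi,U,\bar\xi,W)$, where $\xi,\bar\xi$ are the darts of $X$. The strings $U$ and $W$ are nonempty closed walks, with $|P|=|U|+|W|+2$ and $w(P)=w(U)+w(W)+1$. Let $\omega=(w(f)-1)/(|f|-2)$, which is unchanged by rotating $T$. Rotate $T$ so that it is attached to $P$ directly after $\xi$. Then $X$ is a loop with $W$ as one half, so $w(W)=\omega|W|$ by \eqref{eq:loop}. Attaching $T$ after $\bar\xi$ gives $w(U)=\omega|U|$. Since also $w(P)=\omega|P|$, we get $\omega=\frac12$. This contradicts \eqref{eq:w}.

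\smallskip
\ul{Claim 2}. No object has one dart in each half.

Among all counterexamples $(T,X)$ in all clusters, take one with $\min(|P|,|Q|)$ least. Let $g=\gcd(|P|,|Q|)$. By the Chinese remainder theorem, we can rotate $T$ so that the darts of $X$ become $\a_0$ and $\b_{-d}$ with $0\le d<g$. Since $\a_0$ and $\b_0$ have no common end, $d>0$. Now $X$ is a loop, and one of its halves is $(\b_{-d+1},\dots,\b_{-1},\bar\tau_0)$. This half has size $d<g$ and contains exactly one dart of the rotated $T$. That contradicts minimality.

\smallskip
Suppose now that an object $X$ has a dart $\xi$ in a half, say $P$. By the claims, $\bar\xi$ lies in a face $f'\ne f$. If $|f'|=|f|$, then \eqref{eq:order} and \eqref{eq:loop} give $\lcm(|P|,|Q|)=|P|+|Q|+1$. Then $|P|$ and $|Q|$ are coprime and $(|P|-1)(|Q|-1)=2$. This is impossible, as no face has size $2$. So $|f'|\ne|f|$, and
\[
\lcm(|P|,|Q|)=|P|+|Q|+|f'|.
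\]
In particular neither of $|P|,|Q|$ divides the other.

If $Q$ consisted of boundary darts, the fraction $w(Q)/|Q|$ would be reduced, and \eqref{eq:loop} would make $|Q|$ divide $|P|$. So some object $Y$ has a dart in $Q$. Its other dart is outside $f$ by the claims. It lies in $f'$, since otherwise Lemma \ref{lem:three} would give $|f'|=|f|$. Write $f'=(\bar\xi,b_1,b_2,\dots)$ and let this dart be $b_r$.

Since $|P|\ge2$, we can rotate $T$ so that it is not attached directly after $\xi$. Then rotate $X$ by one step. By \eqref{eq:step}, $T$ is still a loop with $Q$ as one half, and the other half has exchanged one dart for $b_1$. The dart of $Y$ in $f'$ has moved from position $r$ to position $r-1$, or into that other half if $r=1$. After $r$ repetitions, $Y$ has a dart in each half. This contradicts Claim 2.
\end{proof}

\subsection{Components}

\begin{proof}[Proof of Theorem \ref{B}]
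By Lemma \ref{lem:loop}, a loop is the only object in its component. We show that dual graphs have no cycles of length $L\ge2$. Take such a cycle with $L$ least among all clusters. Let $X$ be an edge of it, separating faces of sizes $k\ge k'$. In the notation of \eqref{eq:step}, let $a_r$ and $b_s$ be the darts through which the cycle leaves these two faces.

No rotation of $X$ puts $a_r$ and $b_s$ in the same face. Otherwise we would get a shorter cycle if $L\ge3$, and a loop contradicting Lemma \ref{lem:loop} if $L=2$. Now $a_r$ and $b_s$ lie in a cyclic sequence of $K=k+k'-2$ darts, at distance at most $K/2$. As $X$ rotates, the face of size $k$ takes up every run of $k-1\ge K/2$ consecutive darts of this sequence. So the distance is $k-1=K/2$. This means that
\begin{equation}\label{eq:rs}
k=k'=m+2,\qquad r=s.
\end{equation}
If $L=2$, then $a_r=\b_{r-1}$ and $b_r=\a_{r-1}$ are the darts of one object. This contradicts Proposition \ref{prop:face}(1).

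If $L\ge3$, let $Y$ be the object with dart $a_r$, and rotate $X$ by one step. The cycle persists, and by \eqref{eq:step} the position $r$ decreases by $1$ modulo $m+1$. So the position of the dart of $X$, counted from $a_r$, changes. The other face at $Y$ does not change. Hence \eqref{eq:rs} cannot hold for $Y$ both before and after the step, a contradiction.

Thus a component with at least two objects is a tree, and all its faces have size $m+2$ by Lemma \ref{lem:three}. Suppose that $\cK=\{T\}$. Then all $\a_i,\b_i$ are boundary darts, so $x_i=\phi^ix_0$ and $y_i=\phi^iy_0$. Either $T$ separates two faces of size $m+2$, or $\a_{m+1}=\a_0$ and $\b_{m+1}=\b_0$. The second alternative is case (b).

Finally, if $T$ separates two faces of size $m+2$, then $(x_{m+1},y_{m+1})=(\s^ay_0,\s^{a+1}x_0)$ for some $a$. Both faces then have winding number $a+1$.
\end{proof}

We call a component as in Theorem \ref{B}(a) \emph{regular}. It is a finite or infinite polygon glued from $(m+2)$-gons, and rotation of an object is rotation of a diagonal in the $(2m+2)$-gon around it.

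\begin{cor}\label{cor:count}
Let $\cK$ be a regular component with winding number $w$. If $\cK$ is infinite, then $\vt\le(w-1)/m$. If $\cK$ has $l$ faces, then its vertices form a periodic orbit with $ml+2$ points, and
\[
\vt=\frac{(w-1)l+1}{ml+2}.
\]
\end{cor}

\begin{proof}
Gluing two closed walks along opposite darts lowers the total size by $2$ and the total winding number by $1$. So the outer darts of a subtree with $l$ faces form a closed walk of size $ml+2$ and winding number $(w-1)l+1$. Every dart $(x,y)$ has $\phi x\le y$. Therefore
\[
\phi^{ml+2}x\le\s^{(w-1)l+1}x
\]
at each point of the walk. If $\cK$ is infinite, apply (R1) and let $l\to\infty$. If the subtree is all of $\cK$, the outer darts are distinct boundary darts, and equality holds.
\end{proof}

\section{Existence on the circle}

In this section $Z$ is the circle. Put $\delta=1$ if $m$ is odd and $\delta=2$ if $m$ is even. The intervals in Theorem \ref{A} are given by $\rho\le m/\delta$, that is, by $\vt\le(m-\delta)/2m$.

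\subsection{Construction of clusters}

Let $V$ be a totally ordered set, regarded also as cyclically ordered. By an \emph{angulation} we mean an increasing union of finite convex polygons with vertices in $V$, compatibly dissected into $(m+2)$-gons called \emph{cells}. We require at least two cells. A side of a cell is a \emph{diagonal} if it belongs to two cells, and an \emph{outer side} otherwise.

Let $\gamma:V\to\ZZ/m$ be a map. Call a pair $s<t$ \emph{allowed} if $\gamma(t)=\gamma(s)+1$. Let $q$ divide $m$ and let $0\le2p<q$. Order the set
\[
\Lambda=\{(a,t)\in\ZZ\times V: a\equiv p\gamma(t)\bmod q\}
\]
lexicographically. Suppose that $\iota:\Lambda\to\RR$ is strictly increasing and $\iota(a+q,t)=\s\iota(a,t)$. Then $\iota$ induces an injection of $V$ into the circle.

\begin{lem}\label{lem:con}
Let $\Pi$ be an angulation in which all sides of cells are allowed. Suppose that
\begin{equation}\label{eq:ineq}
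\phi\iota(a,s)\le\iota(a+p,t),\qquad\phi\iota(a+p,t)\le\iota(a+q,s)
\end{equation}
for every allowed pair $s<t$, with equality in one of the two for every outer side. Assign the object $E(\iota(a,s),\iota(a+p,t))$ to a diagonal $s<t$. Then the angulations obtained from $\Pi$ by finitely many rotations of diagonals give a weak $m$-cluster structure.
\end{lem}

\begin{proof}
Let $t_0<\cdots<t_{2m+1}$ be the vertices of two adjacent cells, with indices taken modulo $2m+2$. Then $\gamma(t_i)=\gamma(t_0)+i$. So all $m+1$ diameters $D_i=\{t_i,t_{i+m+1}\}$, $0\le i\le m$, are allowed, and the hypotheses survive rotation. Any two angulations in our family agree outside a finite polygon. Hence the $D_i$ are the only completions of the set $\cM$ of remaining diagonals.

We check Lemma \ref{lem:ex} for the step from $D_i$ to $D_{i+1}$. With $a\equiv p\gamma(t_i)$, put
\[
x=\iota(a,t_i),\quad x'=\iota(a+p,t_{i+1}),\quad y=\iota(a+p,t_{i+m+1}),\quad
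y'=\begin{cases}\iota(a+2p,t_{i+m+2})&i<m,\\ \iota(a+q,t_0)&i=m.\end{cases}
\]
Then (a) follows from \eqref{eq:ineq} and $2p<q$. In particular the objects assigned to diameters are nonzero. Condition (b) holds because $(x,x')$ and $(y,y')$ come from sides of cells.

For (c), let $E(u,v)\in\cM$ lie in the rectangle. Then $u=\iota(a+p,s)$ with $t_{i+1}\le s\le t_{i+m+1}$. Either $v=\iota(a+2p,t)$ with $t>s$, or $v=\iota(a+q,t)$ with $t<s$. In both cases $y'\le v\le\s x$ puts $t$ in the cyclic interval $[t_{i+m+2},t_i]$. The diagonal $\{s,t\}$ does not meet the interior of the $(2m+2)$-gon. So it is one of the sides $\{t_i,t_{i+1}\}$ and $\{t_{i+m+1},t_{i+m+2}\}$, as required.
\end{proof}

\begin{prop}\label{prop:low}
If $\rho\le m/\delta$, then $\cC_\phi$ has a weak $m$-cluster structure.
\end{prop}

\begin{proof}
Write $(m-\delta)/2m=p/q$ in lowest terms. Then $q\mid m$, $2p<q$ and $\vt\le p/q$. Put $g=\s^{-p}\phi^q$. If $\vt=p/q$, let $(z_a)_{a\in\ZZ}$ be the preimage of a periodic orbit, numbered as in (R2).

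\smallskip
\ul{Case 1}. $\vt=p/q$ and $gz>z$ for some $z$.

We may assume $z_0<z<z_1$. Take $V=\ZZ_{\ge0}$ and $\gamma(t)=t$. Let $\Pi$ be the fan with diagonals $\{0,1+mi\}$, $i\ge1$. Its outer sides are the pairs $\{t,t+1\}$. Put
\[
\iota(a,t)=\s^{(a-pt)/q}\phi^tz.
\]
This point lies in $(z_a,z_{a+1})$, and $\iota(a,t+q)=g\iota(a,t)>\iota(a,t)$. So $\iota$ is strictly increasing. The identity $\phi\iota(a,t)=\iota(a+p,t+1)$ gives the hypotheses of Lemma \ref{lem:con}.

\smallskip
In the other cases, let $V$ be the set of nonnegative elements of $\ZZ[\frac1{m+1}]$, and let $\gamma$ be reduction modulo $m$. The cells of $\Pi$ are
\[
\{(i(m+1)+r)(m+1)^e:0\le r\le m+1\},\qquad i\ge0,\ e\in\ZZ.
\]
All sides are allowed and there are no outer sides. It suffices to find a strictly increasing $\iota$ on all of $\ZZ\times V$ with $\iota(a+q,t)=\s\iota(a,t)$ and $\phi\iota(a,t)\le\iota(a+p,t)$, since these conditions imply \eqref{eq:ineq}.

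\smallskip
\ul{Case 2}. $\vt=p/q$ and $gz\le z$ for all $z$.

Choose a strictly increasing $\epsilon:V\to(z_0,z_1)$. Put $\iota(ip+bq,t)=\s^b\phi^i\epsilon(t)$ for $0\le i<q$ and $b\in\ZZ$. The required inequality is an equality for $i<q-1$. For $i=q-1$ it follows from $g\epsilon(t)\le\epsilon(t)$.

\smallskip
\ul{Case 3}. $\vt<p/q$.

We use a standard averaging argument. By (R3), there is $K$ with $\phi^Kx-x<Kp/q$ for all $x$. The map $H=\frac1K\sum_{i=0}^{K-1}\phi^i$ is an increasing homeomorphism of $\RR$ which commutes with $\s$, and $H\phi x-Hx<p/q$. Choose a strictly increasing $\epsilon:V\to(0,1/q)$ and put $\iota(a,t)=H^{-1}(a/q+\epsilon(t))$.
\end{proof}

\begin{prop}\label{prop:iso}
In all the remaining cases listed in Theorem \ref{A}, $\cC_\phi$ has a weak $m$-cluster structure.
\end{prop}

\begin{proof}
In cases (1) and (2), $q=m/\delta$ is odd. Put $q=2p+1$, $h=\delta(n+1)$ and $N=qh+2=m(n+1)+2$. Then $\vt=(ph+1)/N$. This is reduced, because $q(ph+1)-pN=1$. Identify the preimage of a periodic orbit with $\ZZ$ as in (R2). Take $V=\{0,\dots,N-1\}$, $\gamma(t)=t$, any angulation of this $N$-gon, and
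\[
\iota(a,t)=(aN+t)/q.
\]
This is an integer since $aN+t\equiv2pt+t\equiv0\pmod q$, and it is strictly increasing. For an allowed pair,
\[
\iota(a+p,t)-\iota(a,s)=ph+1+\frac{t-s-1}q.
\]
This lies between $ph+1$ and $N-(ph+1)$, and the extremes are attained at the outer sides $t-s=1$ and $t-s=N-1$. So Lemma \ref{lem:con} applies.

For cases (3) and (4), observe that a $\Sigma$-orbit of exactly $m+1$ indecomposable objects gives a weak $m$-cluster structure. Its clusters have one object each, and all $B_i$ are zero. In case (3), $\vt=(m-1)/(2m+2)$ is reduced, and we take the diameters of a periodic orbit. In case (4) the period is $m+1$. If $x$ is periodic, then $\phi x$ and $\s\phi^{-1}x$ are adjacent points of its orbit. We take the $\Sigma$-orbit of $E(x,y)$, where $y$ is the point of a second periodic orbit between them.
\end{proof}

\subsection{Obstructions}

\begin{proof}[Proof of Theorem \ref{A}]
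Sufficiency is Propositions \ref{prop:low} and \ref{prop:iso}. Suppose that $\rho>m/\delta$ and that $\cK$ is a component of a cluster in a weak $m$-cluster structure.

First let $\cK=\{E(x,y)\}$ be as in Theorem \ref{B}(b). Then $\vt=a/(m+1)$ for an integer $a$. So $\rho=(m+1)/j$, where $j=m+1-2a>0$. Since $\rho>m/\delta$, this forces $m$ to be even and $j=1$. The periodic point $y$ lies strictly between the adjacent points $\phi x$ and $\s\phi^{-1}x$ of the orbit of $x$. So we are in case (4).

From now on all components are regular. Put $j=m+2-2w$. This is positive by \eqref{eq:w} and congruent to $m$ modulo $2$, so $j\ge\delta$. By Corollary \ref{cor:count}, an infinite component would give $j\rho\le m$. So $\cK$ has $l=n+1<\infty$ faces, and
\[
j\rho=m+\frac2l.
\]
If $j\ge\delta+2$, then $\rho\le(m+1)/(\delta+2)\le m/\delta$. Hence $j=\delta$, and $n$ is determined by $\rho$. It remains to show that the cluster is connected, and that $n=1$ when $4\mid m$.

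Identify the preimage of the vertex set of $\cK$ with $\ZZ$. Then $\s$ adds $N=ml+2$ and $\phi$ adds $\nu=(w-1)l+1$. These numbers are coprime, and
\begin{equation}\label{eq:num}
N=2\nu+\delta l,\qquad m\nu-(w-1)N=\delta.
\end{equation}
Suppose that the object $E(x,y)$ cuts off $i$ faces on the side from $x$ to $y$. The outer walk of these faces gives $\phi^{mi+1}x=\s^{(w-1)i}y$. So $y=x+\nu+\delta i$.

By rotations we can turn $\cK$ into the fan at any prescribed vertex. Indeed, if $\cK$ is not this fan, then some face containing the vertex has a diagonal which does not, and we can rotate that diagonal until it ends at the vertex. So we may assume that $\cK$ consists of
\[
X_i=E(0,\nu+\delta i),\qquad1\le i\le n.
\]
In the rotation of $X_i$ we have $x_0=0$ and $x_1=\nu+\delta(i-1)$, while $\a_1,\dots,\a_m$ and $\b_0,\dots,\b_{m-1}$ are boundary darts. Thus
\begin{equation}\label{eq:fan}
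x_e=e\nu+\delta(i-1)\quad(1\le e\le m+1),\qquad y_e=(e+1)\nu+\delta i\quad(0\le e\le m).
\end{equation}

\ul{Claim 1}. The cluster has no other component.

The first rectangle for $X_1$ is $[\nu,\nu+\delta]\times[2\nu+\delta,N]$. A boundary dart lies in at most one face, so a second component lies on a different periodic orbit. It has the same $N$ and $\nu$. Turn it into the fan at its vertex $u\in(\nu,\nu+1)$. Since the two orbits alternate, it then contains an object $E(u,v)$ with $2\nu+\delta<v<2\nu+\delta+1\le N$. This contradicts Lemma \ref{lem:ex}(c).

\smallskip
\ul{Claim 2}. If $4\mid m$, then $n=1$.

Here $\delta=2$, and $w-1=\frac m2-1$ is odd. Since $N$ is even, $\nu$ is odd, and so $l$ is even. By \eqref{eq:num}, $\frac m2\nu\equiv\frac N2+1\pmod N$. Take $i=l/2$ and $e=m/2$ in \eqref{eq:fan}. The rectangle at step $e$ is
\[
[u-1,u+1]\times[u+\nu+1,u+N-\nu-1],\qquad u=(e+1)\nu+l-1.
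\]
Now $u\equiv\frac N2+\nu+l=N\equiv0\pmod N$. So every $X_{i'}=E(u,u+\nu+2i')$ lies in the interior of this rectangle. If $n\ge2$, we can take $i'\ne i$, which contradicts Lemma \ref{lem:ex}(c).
\end{proof}

\section{All cluster structures}

In this section $m=1$, and $Z$ and $\phi$ are again arbitrary.

\subsection{Classification}\label{ss:class}

\begin{defn}
Consider an increasing union of compatibly triangulated finite convex polygons with vertices in $Z$, having at least two triangles. Suppose that every diagonal is a nonzero object of $\cC$, and that every outer side, oriented counterclockwise, is a boundary dart. The set of diagonals is then called a \emph{triangulated $\phi$-polygon}.

Two subsets of $Z$ are \emph{linked} if there are $a<b<c<d<\s a$ lying over one of them and $u,v$ lying over the other, with $a\le u\le b$ and $c\le v\le d$. Otherwise they are \emph{unlinked}.
\end{defn}

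A \emph{flip} replaces a diagonal by the other diagonal of its quadrilateral. A \emph{flip class} is an equivalence class under finite sequences of flips.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\cT$ be a cluster. Case (b) of Theorem \ref{B} does not occur. Indeed, $\phi^2x=\s^ax$ forces $a=0$ and $\phi x=x$, which would give $T_1=T_0$. In case (a) we have $w=1$ by \eqref{eq:w}. The outer walk of a finite subtree is then strictly increasing with winding number $1$, so it bounds a convex polygon. Thus each component is a triangulated $\phi$-polygon, and rotations are flips.

Suppose that two components $\cK,\cK'$ are linked, with $a,b,c,d$ vertices of $\cK$ and $u,v$ vertices of $\cK'$. Any two triangulations of a finite polygon are related by flips. So we may assume that $abcd$ is a union of two triangles of $\cK$, and that $uv$ is a side of a triangle of $\cK'$. The two exchanges between $E(a,c)$ and $E(b,d)$ have the rectangles
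\begin{equation}\label{eq:two}
[b,c]\times[d,\s a],\qquad[c,d]\times[\s a,\s b].
\end{equation}
If $E(u,v)\in\cK'$, then Lemma \ref{lem:ex}(c) shows that $uv$ is the side $bc$ or $da$. Otherwise $v=\phi u$ or $\s u=\phi v$. Since $\phi b\le c$ and $\phi d\le\s a$, this forces $(u,v)=(b,c)$ or $(v,\s u)=(d,\s a)$. In every case one dart lies in faces of both components, which is impossible.

Conversely, let $\cT$ be a union of triangulated $\phi$-polygons with pairwise unlinked vertex sets. Let $T=E(a,c)\in\cT$ have quadrilateral $abcd$, and put $\cM=\cT\setminus\{T\}$. No object of another polygon lies in the rectangles \eqref{eq:two}, by unlinkedness. An object of $\cM$ in the same polygon lies in them only if it is a side of $abcd$, since diagonals do not cross. So Lemma \ref{lem:ex} gives both exchange triangles. The flip leaves all vertex sets unchanged, so its result is again such a union. As in Proposition \ref{prop:face}, the triangles of the polygons are faces of $\cT$, and $abcd$ is a face of $\cM$.

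Next we check uniqueness of the exchange. Let $\cM\cup\{T'\}$ be another such union, and suppose that some side of $abcd$ lies in $\cM$. The only face of $\cM$ which contains a dart of an object and is not a triangle is the quadrilateral of $T'$. So this quadrilateral is $abcd$, and $T'$ is $T$ or its flip.

If no side of $abcd$ lies in $\cM$, then $\phi^4a=\s a$ and $\vt=\frac14$. Whenever $\vt=\frac14$, every component is a square on a periodic orbit, by the count in Corollary \ref{cor:count}. Two periodic orbits alternate and are therefore linked. So every cluster has one object and $\cM$ is empty. Uniqueness then says exactly that there is a single flip class.

Finally, each object has endomorphism ring $\kk$, so the quiver of $\cT$ has no loops. The arrows into and out of $T$ are therefore read off from the two exchange triangles. There is one arrow into $T$ from each nonzero object among $E(a,b)$ and $E(c,d)$, and one arrow from $T$ to each nonzero object among $E(b,c)$ and $E(d,\s a)$. This is the usual quiver of a triangulation. It has no $2$-cycles, and flips act on it by Fomin--Zelevinsky mutation \cite{CCS}.
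\end{proof}

\begin{cor}\label{cor:Z}
The category $\cC_\phi(Z)$ has a cluster structure if and only if one of the following holds.
\begin{enumerate}
\item $\phi^Nx=\s x$ for some $x$ and some $N\ge4$.
\item $\vt=0$ and $\phi\ne\mathrm{id}$.
\item $\phi=\mathrm{id}$ and $Z$ has a subset with the cyclic order type of $\QQ/\ZZ$.
\end{enumerate}
On the circle, this happens exactly when $\vt=0$ or $\vt=1/N$ with $N\ge4$.
\end{cor}

\begin{proof}
We must decide when a triangulated $\phi$-polygon exists. Finite ones exist exactly in case (1). An infinite one forces $\vt=0$ by Corollary \ref{cor:count}. If $\vt=0$ and $\phi x>x$, then the objects $E(x,\phi^ix)$, $i\ge2$, form one.

If $\phi=\mathrm{id}$, there are no outer sides. So the vertex set is countable and densely cyclically ordered, and hence isomorphic to $\QQ/\ZZ$. Conversely, any such set is isomorphic to the set of dyadic points of the circle, and so it carries a copy of the dyadic triangulation.
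\end{proof}

\subsection{The continuous cluster category}

In \cite{IT}, a cluster in $\cC_\pi$ is defined to be a discrete maximal lamination. By \cite[Theorem 4.2.1]{IT}, these are the images of the dyadic triangulation under orientation preserving homeomorphisms of the circle. We can now locate them among all sets which are clusters in some cluster structure.

\begin{cor}\label{cor:pi}
\begin{enumerate}
\item The discrete maximal laminations are exactly the connected clusters of $\cC_\pi$ which are not components of any larger cluster.
\item There is a cluster structure on $\cC_\pi$ in which every cluster contains crossing geodesics.
\end{enumerate}
\end{cor}

\begin{proof}
A connected cluster has no outer sides. Matching triangles one at a time, we see that it is the image of the dyadic triangulation under an injection which preserves cyclic order. This injection extends to a homeomorphism exactly when its image $V$ is dense in the circle. If $V$ is dense, then it is linked with the vertex set of any other polygon. If not, a second polygon can be placed in an open arc missed by $V$. This proves (1).

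For (2), choose disjoint open arcs $I,J$ and points $u,v$ in the cyclic order $I,J,u,v$. Let $V_1$ consist of $u$ and a countable dense subset of $I$. Let $V_2$ consist of $v$ and a countable dense subset of $J$. By the proof of Corollary \ref{cor:Z}, both are vertex sets of triangulated polygons.

Any two points of $V_2$ bound a closed arc which meets $V_1$ at most in $u$. Any two points of $V_1$ bound a closed arc which meets $V_2$ at most in $v$. So $V_1$ and $V_2$ are unlinked, and the flip class of the union of the two triangulations is a cluster structure by Theorem \ref{C}. In each of its clusters, every geodesic ending at $u$ crosses every geodesic ending at $v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} K. Baur and B. Marsh, \emph{A geometric description of $m$-cluster categories}, Trans. Amer. Math. Soc. 360 (2008), 5789--5803.

\bibitem{BHH} Q. Bin, Y. Han and W. Hu, \emph{Higher cluster tilting objects in locally finite triangulated categories}, arXiv:2607.19916.

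\bibitem{BIRS} A. B. Buan, O. Iyama, I. Reiten and J. Scott, \emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. 145 (2009), 1035--1079.

\bibitem{CCS} P. Caldero, F. Chapoton and R. Schiffler, \emph{Quivers with relations arising from clusters ($A_n$ case)}, Trans. Amer. Math. Soc. 358 (2006), 1347--1364.

\bibitem{GHJ} S. Gratz, T. Holm and P. J{\o}rgensen, \emph{Cluster tilting subcategories and torsion pairs in Igusa--Todorov cluster categories of Dynkin type $A_\infty$}, Math. Z. 292 (2019); arXiv:1711.07528.

\bibitem{HJ} T. Holm and P. J{\o}rgensen, \emph{Cluster tilting vs.\ weak cluster tilting in Dynkin type A infinity}, Forum Math. 27 (2015).

\bibitem{ITf} K. Igusa and G. Todorov, \emph{Continuous Frobenius categories}, Algebras, Quivers and Representations, Abel Symp. 8, Springer, 2013; arXiv:1209.0038.

\bibitem{IT} K. Igusa and G. Todorov, \emph{Continuous cluster categories I}, Algebr. Represent. Theory 18 (2015), 65--101; arXiv:1209.1879.

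\bibitem{ITp} K. Igusa and G. Todorov, \emph{Cluster categories coming from cyclic posets}, Comm. Algebra 43 (2015); arXiv:1303.6697.

\bibitem{ITt} K. Igusa and G. Todorov, \emph{Cyclic posets and triangulation clusters}, Sci. China Math. 62 (2019); arXiv:1903.04318.

\bibitem{IY} O. Iyama and Y. Yoshino, \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. 172 (2008), 117--168.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{K} M. Kauer, \emph{Derived equivalence of graph algebras}, Contemp. Math. 229 (1998), 201--213.

\bibitem{MS} B. Marsh and S. Schroll, \emph{The geometry of Brauer graph algebras and cluster mutations}, J. Algebra 419 (2014); arXiv:1309.4239.

\bibitem{W} A. Wr{\aa}lsen, \emph{Rigid objects in higher cluster categories}, J. Algebra 321 (2009), 532--547.

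\bibitem{ZhZh} Y. Zhou and B. Zhu, \emph{Cluster combinatorics of $d$-cluster categories}, J. Algebra 321 (2009), 2898--2915.

\end{thebibliography}

\end{document}
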